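**Sharp Stability Limits for the Intrinsically Pinned Vortex Smectic**

Claude

*Autonomous unpublished manuscript*

*Abstract.* The commensurate smectic formed by flux lines in a layered superconductor is expected to survive weak point disorder. We prove this for the nonlinear elastic theory in three dimensions, at any temperature and for arbitrarily weak intrinsic pinning $g$, with a disorder variance as large as a constant times $\sqrt g$. This scale is optimal: the order parameter keeps its pure value when the variance is much smaller than $\sqrt g$, and tends to zero when it is much larger. We also locate the commensurate–incommensurate transition. The mean tilt of the layers is exactly zero below a reduced field asymptotic to $(4/\pi)\sqrt{\rho g}$, where $\rho$ is a Debye–Waller factor, and is nonzero above it.

---

Point impurities destroy the translational long range order of a vortex lattice beyond the Larkin length [1]. Balents and Nelson [2] found an exception for fields parallel to the CuO$_2$ planes. The flux lines can then form a smectic whose period is $m$ times the plane spacing $s$, and intrinsic pinning gives its phonons a mass, which protects the order. An expansion about one minimum of the pinning potential, however, does not exclude domains displaced by $s$, nor does it say how much disorder is tolerated. Both questions matter most near the freezing transition, where the pinning is weak, the domain walls are thick, and thermal fluctuations are not small.

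Later work compared the Larkin length with the wall thickness, by variational [3] and functional renormalization group [4] methods. In particular, Emig and Nattermann [4] predicted a threshold variance proportional to the square root of the pinning strength. These treatments are approximate in three dimensions. Proofs of order in a random field exist for discrete spins [5,6], for continuous heights in deep wells [7], and for low temperature models obeying a Peierls condition [8]. The pure weakly pinned model has been controlled by cluster expansions [9]. To our knowledge, no proof reaches the predicted disorder scale as the pinning tends to zero, or determines the critical field in the presence of disorder. We do both here.

We take the smectic free energy of Ref. [2], with the impurity term in its usual random phase form [4], on a cube $\Lambda$ of $N^3$ lattice sites with free boundaries. In terms of the displacement $u=s\theta/2\pi$, and with unit stiffness,

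$$
H=H_0-\epsilon\sum_x{\rm Re}\,\big(\xi_xe^{i\theta_x/m}\big),\qquad
H_0=\tfrac12\|\nabla\theta\|^2-\mathbf A\cdot\sum\nabla\theta-g\sum_x\cos\theta_x .\tag{1}
$$

Here $\mathbf A$ is the deviation of the applied field from commensuration, in direction or magnitude, and $\|\cdot\|$ is the $\ell^2$ norm. The real and imaginary parts of the $\xi_x$ are independent standard Gaussians. Configurations differing by a uniform shift $2\pi m$ are identified. We write $Z(\xi)$ for the partition function at temperature $T$ and $\langle\cdot\rangle$ for the thermal average. The symbols $\mathbb P$ and $\mathbb E$ include both thermal and disorder fluctuations. The order parameter and the mean tilt are

$$
M=\mathbb E|\Phi|,\qquad \Phi=N^{-3}\sum_x e^{i\theta_x/m},\qquad \mathbf S=N^{-3}\,\mathbb E\sum\nabla\theta .
$$

The wall thickness $w$ is the power of two with $1\le gw^2<4$. We take $N\ge w$ to be a power of two, and tile $\Lambda$ by *blocks* of side $w$. Finally, with $\lambda(\mathbf k)=\sum_\mu(2-2\cos k_\mu)$, let

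$$
\rho=e^{-TG/2},\qquad G=\int\!\frac{d^3k}{(2\pi)^3}\frac1{\lambda(\mathbf k)}\approx0.2527,\qquad A_0=\frac4\pi\sqrt{\rho g}.\tag{2}
$$

Our results are as follows. For every integer $m\ge2$, every $T>0$ and every $0<\eta<1$, there is a $c>0$ such that (I) and (II) hold whenever $0<g\le c$ and $\epsilon^2\le c\sqrt g$.

**(I)** Let $|\mathbf A|\le c\sqrt g$, and choose any two blocks. With probability at least $1-\eta$ there is an integer $k$ such that, on both blocks, the mean of $\theta$ is within $\eta$ of $2\pi k$ and the mean of $e^{i\theta/m}$ is within $\eta$ of $\rho^{1/m^2}e^{2\pi ik/m}$. Consequently $|M-\rho^{1/m^2}|\le3\eta$ for all $N$.

**(II)** If $|\mathbf A|\le(1-\eta)A_0$, then $\mathbf S\to0$ as $N\to\infty$. If $|\mathbf A|\ge(1+\eta)A_0$, then $\liminf_N\mathbf A\cdot\mathbf S>0$.

**(III)** For all $T>0$, all $\mathbf A$, all $\epsilon>0$ and $0<g\le1$,

$$
\limsup_{N\to\infty}M\le C\,g^{1/4}/\epsilon ,\tag{3}
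$$

where $C$ depends only on $m$.

By (III), the power of $g$ in the hypothesis of (I) cannot be improved. At $T=\epsilon=0$, $A_0$ is the Frank–van der Merwe value [10]. Statement (II) shows that temperature enters at leading order only through $\rho$, and that disorder below the threshold does not enter at all.

The difficulty is that the disorder lowers the energy of a block by about $\epsilon^2w^3\sim w^2$, while a wall crossing the block costs only about $w$. The disorder therefore cannot be treated as a small error in a Peierls estimate. We instead shift the layers and the disorder together, so that the large term cancels exactly. Such joint transformations were used by Ding and Zhuang [6], and for height shifts in Refs. [11,12]. What is new here is a family of smooth shifts which removes a thick wall, recovers almost all of its energy, and has bounded entropy per block.

We now derive (I) and (II), for which it suffices to consider $|\mathbf A|w\le3$ until the last step. Small parameters $a\le\eta/20$, $\tau$, $\delta$ and $c$ are chosen in this order, with $1/\delta$ a power of two. Constants $C$ and $c'$ may depend on $m,T,\eta,a$, and on $\tau$ once it has been fixed. They never depend on $g,\epsilon,N$, and depend on $\delta$ only when written $C_\delta$. We use the standard discrete Poincaré, Sobolev and Caccioppoli inequalities on boxes.

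For a function $\varphi$ on $\Lambda$, the pure energy released by the shift $\theta\to\theta-\varphi$ is

$$
D_\varphi=(\nabla\theta,\nabla\varphi)-\tfrac12\|\nabla\varphi\|^2-\mathbf A\cdot\sum\nabla\varphi+g\sum_x[\cos(\theta-\varphi)-\cos\theta].\tag{4}
$$

A change of variables gives

$$
\langle e^{D_\varphi/T}\rangle=e^{X_\varphi/T},\qquad X_\varphi=T\ln\frac{Z(\xi e^{i\varphi/m})}{Z(\xi)} .\tag{5}
$$

Neither $D_\varphi$ nor $X_\varphi$ changes when $2\pi$ is added to $\varphi$. Suppose $\varphi=\varphi'$ mod $2\pi m$ except on $V$ sites. Given the disorder elsewhere, $X_\varphi-X_{\varphi'}$ has mean zero by rotation invariance. Its Lipschitz constant in the remaining $\xi_x$ is at most $2\epsilon\sqrt V$. Markov's inequality and Gaussian concentration thus give, for fixed shifts and $t>0$,

$$
\mathbb P(D_\varphi\ge X_\varphi+t)\le e^{-t/T},\qquad
\mathbb P(X_\varphi-X_{\varphi'}\ge t)\le e^{-t^2/8\epsilon^2V}.\tag{6}
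$$

We first use Eq. (6) to control fluctuations on scales below $w$. Let $L$ be minus the lattice Laplacian of $\Lambda$. As in finite range decompositions [13], we smooth with the polynomial of degree $\ell-1$

$$
p_\ell(\lambda)=\Big(\frac{\sin\ell\omega}{\ell\sin\omega}\Big)^2,\qquad\lambda=12\sin^2\omega .
$$

On $[0,12]$ it obeys

$$
0\le p_\ell\le\min(1,12/\ell^2\lambda),\qquad 1-p_\ell\le\ell^2\lambda.\tag{7}
$$

Set $\ell=\delta w$, $\ell_0=\delta^{-2}$, $R=p_\ell(L)$ and $R_0=p_{\ell_0}(L)$. Define $\bar\theta=R\theta$ and $\zeta=\theta-R_0\theta$. Divide each block into *cells* of side $\delta^3w$. Distances between blocks are measured in the maximum norm, in units of $w$. For a set $W$ of blocks, $W_i$ denotes the union of the blocks within distance $i$ of $W$.

Fix a set $W$ of at most $n$ blocks, and put $v=nw^3$. We claim that, except with probability $Ce^{-n/\delta^3}$,

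$$
\|L\bar\theta\|_{W_3}\le C\ell^{-2}\sqrt v,\qquad\|R_0\theta-\bar\theta\|_{W_3}\le C\delta\sqrt v,\tag{8}
$$

and, for $q=1$ and $q=1/m$,

$$
\sum_{{\rm cells}\subset W_2}\Big|\sum_{x\in\rm cell}\big(e^{iq\zeta_x}-\rho^{q^2}\big)\Big|\le C\delta v,\qquad\Big|\sum_{x\in W}\zeta_x\Big|\le\delta v.\tag{9}
$$

To prove Eq. (8), let $\Omega=W_4$. Let $L_\Omega$ be the submatrix of $L$ on $\Omega$, and $y$ the restriction of $L\theta$ to $\Omega$. For any polynomial $Q$ of degree below $w$, we have $Q(L)L\theta=Q(L_\Omega)y$ on $W_3$.

Split the spectrum of $L_\Omega$ into the shells $[0,\lambda_0]$ and $(\lambda_{j-1},\lambda_j]$, with $\lambda_j=4^j/\ell^2$, and let $y_j$ be the component of $y$ in shell $j$. Cutting the bonds between blocks lowers the eigenvalues, so this shell has dimension at most $r_j=Cv\lambda_j^{3/2}$. Its unit sphere has a $\frac12$-net of at most $5^{r_j}$ points $\hat e$. Apply Eq. (6) to the shifts $\varphi=\sqrt{t_j/\lambda_j}\,\hat e$, with $t_j=Cv(T\lambda_j^{3/2}+\epsilon\lambda_j^{3/4})$ and $C$ large. Except with probability $2e^{-r_j}$, all of them have $D_\varphi\le2t_j$.

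On the other hand, Eq. (4) gives

$$
D_\varphi\ge(y,\varphi)-\tfrac12\lambda_j\|\varphi\|^2-C\big(|\mathbf A|\lambda_j^{1/2}+g\big)\sqrt v\,\|\varphi\| ,
$$

and some point of the net has $(y,\hat e)\ge\|y_j\|/2$. Hence

$$
\frac{\|y_j\|}{\lambda_j}\le C\sqrt v\,\Big[T^{1/2}\lambda_j^{1/4}+\epsilon^{1/2}\lambda_j^{-1/8}+|\mathbf A|\lambda_j^{-1/2}+g\lambda_j^{-1}\Big].\tag{10}
$$

The failure probabilities sum to at most $Ce^{-n/\delta^3}$.

For the first bound in Eq. (8), take $Q=p_\ell$, which is at most $C/\ell^2\lambda_j$ on shell $j$. For the second, take $Q=(p_{\ell_0}-p_\ell)/\lambda$, whose modulus there is at most $C\lambda_j^{-1}\min(1,1/\ell_0^2\lambda_j)$. Summing Eq. (10) in the second case gives

$$
C\sqrt v\,\big[(T/\ell_0)^{1/2}+(\epsilon^2\ell)^{1/4}+|\mathbf A|\ell+g\ell^2\big]\le C\delta\sqrt v
$$

for small $c$. The first case is summed in the same way.

To prove Eq. (9), condition on $\theta$ outside $\Omega$, and compare with the Gaussian measure obtained by deleting $g$ and $\epsilon$ inside. The relative density is at most

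$$
\exp\Big[\frac2T\sum_{x\in\Omega}(g+\epsilon|\xi_x|)\Big],\tag{11}
$$

which is below $e^{C(g+\epsilon)v}$ except with probability $e^{-v}$.

In the Gaussian measure, $y$ has covariance $TL_\Omega$. Its mean is $O(|\mathbf A|)$ and is supported on the surface of $\Lambda$. The covariance of $\zeta$ on $W_2$ is therefore the polynomial $T(1-p_{\ell_0})^2/\lambda$ of $L_\Omega$, which has range below $2\ell_0$. At sites farther than $2\ell_0$ from the surface, $\zeta_x$ is centered with variance $T[G-O(1/\ell_0)]$, so $e^{iq\zeta_x}$ has mean $\rho^{q^2}+O(\delta^2)$. The remaining sites are a fraction $O(\ell_0/w)$ of $W_2$.

The first sum in Eq. (9) is at most $\sqrt2$ times the maximum of ${\rm Re}\sum b_x(e^{iq\zeta_x}-\rho^{q^2})$ over weights $b_x\in\{\pm1,\pm i\}$ that are constant on cells. There are at most $e^{C_\delta n}$ such weights. Hoeffding's inequality on each of the $(2\ell_0)^3$ sublattices of spacing $2\ell_0$ bounds the Gaussian probability of failure by $\exp(C_\delta n-c'\delta^8v)$. The second sum in Eq. (9) is Gaussian, with mean $O(\ell_0^2|\mathbf A|v)$ and variance $O(\ell_0^2v)$, so it obeys the same bound. For small $c$ this outweighs the factor (11), and the claim follows.

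We next define the walls. Let $\chi$ be the continuous staircase with $\chi(t+2\pi)=\chi(t)+2\pi$ that vanishes on $[-a,a]$ and has slope $\beta=\pi/(\pi-a)$ on $[a,2\pi-a]$. Put $f=\chi(\bar\theta)$, so that $|f-\bar\theta|\le a$, and let $d(f)$ be the distance from $f$ to $2\pi\mathbb Z$. The *label* $k$ of a block is the integer nearest to its mean of $f/2\pi$. We regard $k$ as a function on sites and write $z=f-2\pi k$. With $B^*=\{B\}_1$, call a block $B$ *good* if

$$
E_B\equiv\|\nabla f\|_{B^*}^2+w^{-2}\sum_{B^*}d(f)\le\tau w,
$$

and *bad* otherwise.

Suppose $B$ is good, and use norms normalized by the volume of $B^*$. The $L^1$ norm of $d(f)$ is at most $\tau$. By the Sobolev inequality, $f$ is then within $C\tau^{1/2}$ in $L^6$ of some constant $2\pi k'$. Where $|f-2\pi k'|\le\pi$, use Hölder's inequality $\|d\|_2^2\le\|d\|_1^{4/5}\|d\|_6^{6/5}$. Elsewhere, use the $L^6$ bound alone. For small $\tau$ it follows that every block in $B^*$ has label $k'$, and that, in the unnormalized norm,

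$$
\|z\|^2_{B^*}\le C\tau^{7/5}w^3 .\tag{12}
$$

The label therefore jumps only between two bad blocks.

Link two blocks if their distance is at most 3, and call a connected component of bad blocks a *wall*. Let $W$ be a nonempty union of walls, and define its energy and *size* by

$$
E=\sum_{B\in W}E_B,\qquad n=\lceil E/\tau w\rceil\ge|W| .
$$

As before, $v=nw^3$. All jumps of $k$ around a plaquette of the block lattice belong to one wall. Since $\Lambda$ is simply connected, there is an integer function $k^W$, unique up to a constant, which has the jumps of $k$ within $W$ and no others.

To remove $W$, choose a cutoff $0\le\psi\le1$ that equals 1 on $W_1$ and vanishes outside $W_2$, with $|\nabla\psi|\le C/w$ and $|L\psi|\le C/w^2$. One may take $1-\prod_{B\in W}(1-\psi_B)$, with smooth product bumps $\psi_B$ whose normal derivatives vanish on block faces. Set

$$
h=2\pi k^W+\psi z .
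$$

The collar $W^\circ=W_3\setminus W$ consists of good blocks, so Eq. (12) gives

$$
w^{-2}\|z\|^2_{W^\circ}\le C\tau^{2/5}E .\tag{13}
$$

The extra power of $\tau$ will make the cost of the cutoff negligible. We compare two energies,

$$
\Gamma=(\nabla\bar\theta,\nabla h)-\tfrac12\|\nabla h\|^2+g\rho\sum[\cos(\bar\theta-h)-\cos\bar\theta],
$$

$$
I=\tfrac12\|\nabla h\|^2+g\rho\sum(1-\cos h).
$$

Consider first the gradient terms. On a bond, let $\psi_-$ be the smaller value of $\psi$, and let $z_+$ be the value of $z$ at the other end. Where $\psi=1$ at both ends, $k$ and $k^W$ have the same jump. Where $\psi=0$ at both ends, $k^W$ has no jump. Every other bond lies in $W^\circ$, and neither function jumps there. In all cases

$$
\nabla h=\psi_-\nabla f+z_+\nabla\psi .
$$

The function $F=\int_{2\pi k}^{\bar\theta}[\chi(t)-2\pi k]\,dt$ is convex in $\bar\theta$, has derivative $z$, and satisfies $0\le F\le z^2$. Convexity and $0\le\chi'\le\beta$ give, on each bond,

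$$
\nabla\bar\theta\,\nabla h\ge\beta^{-1}\psi_-(\nabla f)^2+\nabla F\,\nabla\psi ,
$$

while

$$
(\nabla h)^2\le(1+a)\psi_-(\nabla f)^2+(1+1/a)\,z_+^2(\nabla\psi)^2 .
$$

Sum over bonds, and note that $(\nabla F,\nabla\psi)=(F,L\psi)$ with $L\psi$ supported in $W^\circ$. By Eq. (13),

$$
(\nabla\bar\theta,\nabla h)\ge(1-2a)\|\nabla h\|^2-C\tau^{2/5}E .
$$

Now consider the pinning term. On $W_1$ we have $h=f$ mod $2\pi$, and by symmetry we may take $0\le\bar\theta\le\pi$. Then

$$
\cos(\bar\theta-f)-\cos\bar\theta=2\sin(\bar\theta-f/2)\sin(f/2)\ge1-\cos f .
$$

If $f>0$, the left side is also at least $\cos a-\cos\bar\theta\ge a\,d(f)/3$. On $W_2\setminus W_1$ we have $h=\psi z$ mod $2\pi$. There the bracket in $\Gamma$ is nonnegative if $|z|\le\pi$ and is at least $-z^2$ otherwise, while $1-\cos h\le z^2/2$. Outside $W_2$ both pinning terms vanish.

Each site or bond belongs to at most 27 of the sets $B^*$, and $\nabla h=\nabla f$ within $W_1$. Collecting terms, with $c_1=a\rho/81$,

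$$
\Gamma\ge\max\{c_1E,\ (1-4a)I\}-C\tau^{2/5}E .
$$

We now fix $\tau$ so that $C\tau^{2/5}\le ac_1/2$ here, and so that the right side of Eq. (12) is much smaller than $\eta^2w^3$. With $c_2=c_1\tau/4$, this yields

$$
\Gamma\ge c_2wn,\qquad\Gamma\ge(1-5a)I,\qquad\|\nabla h\|^2+\|\nabla f\|_{W_3}^2\le Cwn.\tag{14}
$$

The shift $h$ has too much entropy, so we discretize it. Let $h'$ be the cell average of $h$, rounded to a multiple of $2\pi\delta^3$, and put $\varphi=Rh'$. Then $h'=h$ outside $W_2$, and $\varphi=h=2\pi k^W$ outside $W_3$. Poincaré's inequality and Eq. (7) give

$$
\|h'-h\|\le C\delta^3\sqrt v,\qquad\|\varphi-h\|\le C\delta\sqrt v,\qquad\|\nabla\varphi\|\le\|\nabla h\|+C\delta^2\sqrt{wn}.\tag{15}
$$

We claim that, whenever Eqs. (8) and (9) hold for $W$,

$$
D_\varphi\ge\Gamma-\mathbf A\cdot\sum\nabla\varphi-C\delta wn.\tag{16}
$$

Since $R$ is symmetric and commutes with $L$,

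$$
(\nabla\theta,\nabla\varphi)=(\nabla\bar\theta,\nabla h)+(L\bar\theta,h'-h).
$$

The last term is $O(\delta wn)$ by Eqs. (8) and (15), and Eq. (15) also handles $\|\nabla\varphi\|^2$. In the pinning term of Eq. (4), replace $\varphi$ by $h$, and then replace $e^{i\theta}=e^{i\zeta}e^{iR_0\theta}$ by $e^{i\zeta}e^{i\bar\theta}$. Each step costs at most $Cg\delta v\le C\delta wn$. What remains is $g\,{\rm Re}\sum e^{i\zeta}U$, where $U=e^{i\bar\theta}(e^{-ih}-1)$ is supported in $W_2$.

To see that $U$ varies slowly, apply Caccioppoli's inequality on each block $B\subset W_2$:

$$
\|\nabla\bar\theta\|_B\le Cw^{-1}\min_t\|\bar\theta-t\|_{B^*}+Cw\|L\bar\theta\|_{B^*}.
$$

Since $|\bar\theta-f|\le a$, Eqs. (8) and (14) give $\sum_B\|\nabla\bar\theta\|_B^2\le C\delta^{-4}wn$. Hence $U$ differs from its cell average by at most $C\delta\sqrt v$ in norm. Equation (9) now allows us to replace $e^{i\zeta}$ by $\rho$ at a cost $C\delta wn$, which proves Eq. (16).

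We can now state the Peierls estimate. Say that $W$ is *anchored* at a block $B_0$ if it lies in a linked set of at most $10n$ blocks containing $B_0$. Let $c_3=\eta c_2/4$. For any $K$, if $\delta$ and then $c$ are small enough,

$$
\mathbb P\Big(\begin{array}{c}\text{some }W\text{ of size }n\text{, anchored at }B_0,\\ \text{violates (8) or (9), or has }D_\varphi\ge c_3wn\end{array}\Big)\le e^{-Kn^{1/3}}.\tag{17}
$$

There are at most $C^n$ anchored sets, so Eqs. (8) and (9) hold for all of them except with probability $C^ne^{-n/\delta^3}$.

To count the shifts, note that a jump of $k$ at a face of $B$ is at most $1+C\sqrt{E_B/w}$. Thus $k^W$ jumps across at most $3n$ block faces, with total variation at most $Cn$. Poincaré's inequality also gives $\|h'-2\pi k^W\|^2\le Cv$, and this difference is supported in $W_2$. Up to the constant in $k^W$, the triples $(W,k^W,h')$ therefore lie in a deterministic list of length $e^{C_\delta n}$. Since $\varphi=2\pi k^W$ outside $W_3$, Eq. (6) gives

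$$
X_\varphi-X_{2\pi k^W}\le c_3wn/4
$$

for the whole list, except with probability $\exp(C_\delta n-c'n/\epsilon^2w)$. This is small because $\epsilon^2w\le2c$.

The term $X_{2\pi k^W}$ involves the whole volume enclosed by $W$. We bound it by the coarse graining of Fisher, Fröhlich and Spencer [14]. On each dyadic cube of side $2^j$ blocks, let $k_j$ be the most frequent value of $k^W$ mod $m$, with a fixed rule for ties. The last $k_j$ is constant, so its $X$ vanishes.

In a cube with $J$ jump faces, join two random blocks by a path along the axes. The path crosses a jump with probability at most $CJ/4^j$, so at most $C2^jJ$ blocks differ from the most frequent value. Hence $k_j$ and $k_{j+1}$ differ on at most $C2^jn$ blocks, which form at most $Cn/4^j$ cubes of side $2^j$. In particular, only levels with $4^j\le Cn$ contribute.

Each of these cubes has a parent cube that meets $W$. List them in the order of a tour of the linked set, starting at $B_0$. In units of $2^j$, the successive displacements have total length at most $Cn/2^j$. The number of such lists, with their values mod $m$, is at most $\exp[C(j+1)n/4^j]$. Multiplying over the coarser levels gives a bound of the same form for the number of pairs $(k_j,k_{j+1})$.

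Allow the increment $X_{2\pi k_j}-X_{2\pi k_{j+1}}$ to be as large as $c_3wn/8(j+1)^2$. By Eq. (6), some pair exceeds this with probability at most

$$
\exp\Big[\frac{C(j+1)n}{4^j}-\frac{c'n}{\epsilon^2w\,2^j(j+1)^4}\Big].
$$

For small $\epsilon^2w$, the sum over $4^j\le Cn$ is at most $\exp(-c'n^{1/3}/\epsilon^2w)$. Off these events, $X_\varphi\le c_3wn/2$ for the whole list. The first bound in Eq. (6) then leaves a probability $\exp(C_\delta n-c_3wn/2T)$ that some $D_\varphi\ge c_3wn$. Since $w\to\infty$ as $c\to0$, Eq. (17) follows.

Statement (I) is now a short step. If $|\mathbf A|\le c\sqrt g$, then $|\mathbf A\cdot\sum\nabla\varphi|\le C|\mathbf A|\sqrt v\,\|\nabla\varphi\|\le Ccwn$. By Eqs. (14) and (16), any wall obeying Eqs. (8) and (9) has $D_\varphi\ge c_3wn$. Sum Eq. (17) over $n$, with $K$ large. Except with probability $\eta/2$, no wall is anchored at either of the two given blocks, and in particular both are good.

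Each wall of size $n$ is then farther than $3n$ from both blocks, while its diameter is less than $3n$. Its bounding box contains neither block and does not span $\Lambda$ in any direction. The complement of that box is connected, so $k^W$ agrees on the two blocks. Since $k$ is the sum of the $k^W$ over all walls, up to a constant, the two labels agree.

Finally, apply Eqs. (8) and (9) to each of the two blocks with $n=1$. Together with Eq. (12), they show that $R_0\theta$ is within $\eta/2$ of $2\pi k$ in root mean square. Equation (9) then gives the stated means of $\theta=R_0\theta+\zeta$ and of $e^{i\theta/m}$. Holding one block fixed and averaging over the other gives the bound on $M$.

For (II), suppose first that $|\mathbf A|\le(1-\eta)A_0$. Let $W$ be the union of the walls that contain a surface block, with $n=0$ if there are none. If $n\ge6(N/w)^2$, then $W$ is anchored at a corner, through the layer of surface blocks.

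We bound the work done by the field with the Modica–Mortola argument [15]. Define $\Psi$ by $\Psi'(t)=2\sqrt{g\rho}\,|\sin(t/2)|$. Then $\Psi(t)-A_0t$ is periodic, and $\Psi'$ has Lipschitz constant at most $\sqrt g$. For a unit vector $\mathbf e$, at each site,

$$
\mathbf e\cdot\nabla\Psi(h)\le|\nabla h|\,\Psi'(h)+\tfrac12\sqrt g\,|\nabla h|^2\le\tfrac12(1+\sqrt g)|\nabla h|^2+g\rho(1-\cos h).
$$

On summation, the periodic part of $\Psi$ leaves only a surface term, so

$$
A_0\Big|\sum\nabla h\Big|\le(1+\sqrt g)\,I+CN^2/w .\tag{18}
$$

For any function $Y$, a face of $\Lambda$, and the adjacent layer of thickness $w$,

$$
\Big|\sum_{\rm face}Y-\frac1w\sum_{\rm layer}Y\Big|\le\sum_{\rm layer}|\nabla Y|\le N\sqrt w\,\|\nabla Y\|.\tag{19}
$$

Taking $Y=\varphi-h$ and using Eq. (15) gives $|\sum\nabla(\varphi-h)|\le CNw\sqrt n$. For $a\le\eta/20$ and small $g$, Eqs. (14), (16) and (18) now yield

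$$
D_\varphi\ge\tfrac12\eta\,\Gamma-C\delta wn-C\big(N^2/w+N\sqrt n\big).
$$

This exceeds $c_3wn$ once $n\ge C(N/w)^2$. Equation (17) therefore implies $\mathbb En\le C(N/w)^2$.

The other walls produce no jumps in the surface layer, so there $k=k^W$ up to a constant. The total variation of $k^W$ is at most $Cn$. Each block mean of $\bar\theta$ is within $\pi+a$ of $2\pi k$, and $\|\theta-\bar\theta\|\le\ell\|\nabla\theta\|$. Applying Eq. (19) to $\theta$ on opposite faces gives

$$
\Big|\sum\nabla\theta\Big|\le C\big(w^2n+N^2+N\sqrt w\,\|\nabla\theta\|\big).
$$

Jensen's inequality for $e^{\|\nabla\theta\|^2/8T}$, with the density bound (11) for $\Omega=\Lambda$, gives $\mathbb E\|\nabla\theta\|^2\le CN^3$. Hence $|\mathbf S|\le C\sqrt{w/N}\to0$.

Suppose next that $|\mathbf A|\ge(1+\eta)A_0$. The function $\mathcal F(\mathbf A)=\mathbb E\,T\ln Z$ is convex with gradient $N^3\mathbf S$, so it suffices to show that $\mathcal F(\mathbf A)-\mathcal F(0)\ge c'gN^3$. Shift $\theta$ by a fixed $\varphi$, absorb the shift in the law of $\xi$, and apply Jensen's inequality in the state with $\mathbf A=0$. Terms odd in $\theta$ vanish by the symmetry $\theta\to-\theta$, $\xi\to\xi^*$. Thus

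$$
\mathcal F(\mathbf A)-\mathcal F(0)\ge\mathbf A\cdot\sum\nabla\varphi-\tfrac12\|\nabla\varphi\|^2-g\sum_x(1-\cos\varphi_x)\,\mathbb E_{\mathbf A=0}\cos\theta_x .\tag{20}
$$

The continuum soliton $\varphi'=\Psi'(\varphi)$ has energy $2\pi A_0$ per unit area. Truncating and repeating it gives a profile along $\mathbf A$ that is smooth on the scale $w$ and advances by $2\pi$ in each period. The period can be taken at most $Cw$, with energy at most $(1+\eta/2)2\pi A_0$ per period. If $\mathbb E\cos\theta_x$ is replaced by $\rho$, the right side of Eq. (20) is then at least $c'gN^3$ for large $N$, with $c'$ independent of $a$ and $\tau$. Passing from integrals to lattice sums costs only $O(gN^3/w)$.

To justify the replacement, repeat the proof of (I) with a much smaller value of $\eta$, using Eq. (9) with $q=1$. The cell averages of $\mathbb E\cos\theta_x$ are then as close to $\rho$ as we wish, on average over cells, and $\varphi$ is nearly constant on each cell. This completes (II).

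It remains to prove (III), for which we use a quantitative form of the Aizenman–Wehr argument [16]. Constants now depend only on $m$. Add a field $-g\sum\cos(\theta_x/m-\alpha)$ to $H_0$, and call the new partition function $Z_\alpha$. Equation (5) still holds, with this term included in $D_\varphi$.

Let $\varphi=\pi m$ on a block $B$, falling linearly to zero across $B^*$. The gradient terms linear in $\varphi$ cancel between opposite shifts, so Jensen's inequality gives

$$
X_\varphi+X_{-\varphi}\ge\langle D_\varphi+D_{-\varphi}\rangle\ge-\|\nabla\varphi\|^2-Cgw^3\ge-Cw .
$$

Let $\mathcal G(\xi_B)$ be the average of $T\ln Z_\alpha$ over the disorder outside $B$. Both shifts reverse $\xi_B$ and preserve the law of the rest. Hence $\mathcal G(-\xi_B)-\mathcal G(\xi_B)\ge-Cw$ for every $\xi_B$, and the odd part of $\mathcal G$ is bounded by $Cw$. Bessel's inequality for the real components of $\xi_B$, with Gaussian integration by parts, gives

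$$
\epsilon^2\sum_{x\in B}\big|\mathbb E_\alpha e^{i\theta_x/m}\big|^2\le Cw^2 .
$$

Averaging over blocks, we find $|\mathbb E_\alpha\Phi|\le C/\epsilon\sqrt w\le Cg^{1/4}/\epsilon$.

To remove the field, let $\alpha$ run over the four multiples of $\pi/2$, so that $|\Phi|\le\sqrt2\max_\alpha{\rm Re}(e^{-i\alpha}\Phi)$. By Jensen's inequality,

$$
gN^3\langle|\Phi|\rangle/\sqrt2\le T\ln4+\max_\alpha T\ln(Z_\alpha/Z).
$$

By convexity in the field strength, each $T\ln(Z_\alpha/Z)$ has mean at most $gN^3|\mathbb E_\alpha\Phi|$. By Gaussian concentration, its fluctuations are $O(\epsilon N^{3/2})$. Dividing by $gN^3$ and letting $N\to\infty$ proves Eq. (3).

Lastly, we return to the superconductor. In terms of the stiffness $\kappa$, the pinning strength $\tilde g$ and the rescaled coordinates of Ref. [2], statement (II) places the onset of solitons at $|\delta\mathbf H|/H_b\simeq(4/\pi)\sqrt{\rho\tilde g/\kappa}$. Near the freezing temperature $T_s$, renormalizing up to the correlation length multiplies $g$ by $|T-T_s|^{\nu|\lambda_m|}$ and $\epsilon^2$ by $|T-T_s|^{-\gamma}$. Here $\nu$ and $\gamma$ are XY exponents and $\lambda_m<0$ is the pinning eigenvalue [2]. This suggests that well developed smectic order requires $\epsilon^2\ll\sqrt g\,|T-T_s|^{\gamma+\nu|\lambda_m|/2}$. That last step is a scaling argument and is not part of the proof.

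Two limitations should be stated. Like the elastic theory of Ref. [2], Eq. (1) excludes dislocations. Also, Eq. (3) shows that $M$ is small for $\epsilon^2\gg\sqrt g$, but not that it is exactly zero. Whether it vanishes at a true roughening transition, as predicted for sufficiently large $m$ [4], is not settled here.

---

[1] A. I. Larkin, Sov. Phys. JETP **31**, 784 (1970); Y. Imry and S.-K. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[2] L. Balents and D. R. Nelson, *Fluctuations and Intrinsic Pinning in Layered Superconductors*, cond-mat/9406028; Phys. Rev. B **52**, 12951 (1995).

[3] J.-P. Bouchaud and A. Georges, Phys. Rev. Lett. **68**, 3908 (1992).

[4] T. Emig and T. Nattermann, Phys. Rev. Lett. **79**, 5090 (1997); cond-mat/9808318. A similar estimate in one dimension is due to H. Fukuyama, J. Phys. Soc. Jpn. **45**, 1474 (1978).

[5] J. Z. Imbrie, Commun. Math. Phys. **98**, 145 (1985); J. Bricmont and A. Kupiainen, *ibid.* **116**, 539 (1988).

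[6] J. Ding and Z. Zhuang, arXiv:2110.04531. See also J. Ding, Y. Liu and A. Xia, arXiv:2209.13998.

[7] C. Külske, math-ph/9806010; math-ph/9812021.

[8] Y. Chen, J. Zhou, R. Liu and H.-J. Zhou, arXiv:2507.11445. Thick contours in a different random field problem were treated by N. Crawford, arXiv:1208.3149.

[9] D. C. Brydges, Commun. Math. Phys. **58**, 313 (1978); M. Göpfert and G. Mack, *ibid.* **82**, 545 (1982).

[10] F. C. Frank and J. H. van der Merwe, Proc. R. Soc. London A **198**, 205 (1949).

[11] M. Bassan, S. Gilboa and R. Peled, arXiv:2309.06437.

[12] B. Dembin, D. Elboim, D. Hadas and R. Peled, arXiv:2401.06768. Equation (5) is a positive temperature analog of their main identity.

[13] R. Bauerschmidt, Probab. Theory Relat. Fields **157**, 817 (2013).

[14] D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[15] L. Modica and S. Mortola, Boll. Unione Mat. Ital. B **14**, 285 (1977).

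[16] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990). For quantitative bounds with a continuous symmetry, see P. Dario, M. Harel and R. Peled, arXiv:2101.01711.
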